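# Exact minimax bounds for robust semiparametric estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Young and Shah study regression models in which only a few conditional moments of the covariate of interest can be estimated well. They propose a weighted estimator, called robust semiparametric efficient (ROSE), and justify it by showing that the nuisance functions in other influence functions cannot be estimated at any rate. This leaves open whether a different estimator of the target could do better. We prove a local asymptotic minimax theorem and a convolution theorem showing that none can, provided the regression nuisance function ranges over a rough class. For Hölder classes of order $\beta$ in $d$ dimensions, the threshold is exactly $\beta=d/2$: at or above it the classical efficiency bound is attainable. Below it we find the exact minimax constant, apart from critical exponents and degenerate points. In nonlinear models further thresholds appear at $d/4,d/6,\dots$.

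## 1 Introduction

The classical semiparametric efficiency bound takes no account of how hard the nuisance functions are to estimate, and it may be out of reach (Ritov and Bickel, 1990; Robins and Ritov, 1997). If $\sqrt n$-consistent estimation is still possible, one would like to know what replaces the bound. Young and Shah (2024) proposed an answer for a broad family of regression models. We determine when it is the right one.

### 1.1 Motivation: the partially linear model

Let $\mathbb E[Y\mid X,Z]=X\theta+f(Z)$, and write $v=\operatorname{Var}(Y\mid X,Z)$ and $m=\mathbb E[X\mid Z]$. The classical bound (Chamberlain, 1992) is
$$V_{\rm eff}=\Big(\mathbb E\frac{(X-\bar X)^2}{v}\Big)^{-1},\qquad \bar X=\frac{\mathbb E[X/v\mid Z]}{\mathbb E[1/v\mid Z]}.$$
Suppose that $m$ is smooth, or even known, but that no rate of smoothness is imposed on the rest of the law of $X$ given $Z$. Theorem 2 of Young and Shah shows that functions such as $\bar X$ then cannot in general be estimated at any rate, even locally uniformly. They therefore restrict attention to estimating functions $w(Z)\{X-m(Z)\}\{Y-X\theta-f(Z)\}$. The best weight $w$ gives the variance
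$$V_{\rm rose}=\Big(\mathbb E\frac{\operatorname{Var}(X\mid Z)^2}{\mathbb E[(X-m)^2v\mid Z]}\Big)^{-1}\ \ge\ V_{\rm eff}.$$

Their theorem concerns a nuisance function, and it gives no lower bound for estimating $\theta$. An estimator of $\theta$ need not estimate $\bar X$ accurately, and need not come from an estimating equation at all.

### 1.2 Our contributions and organisation of the paper

We work in the general model of Young and Shah, with any finite set of estimable moments.

- Theorem 1 proves the statement about $\theta$ that their hardness result suggests. If $f$ ranges over a rough class, no estimator has local minimax risk below that of $N(0,V_{\rm rose})$, and locally uniform influence functions must have their weighted form.
- Theorem 2 gives the exact local minimax risk over Hölder classes. It shows that a condition on $f$ is necessary, since $V_{\rm eff}$ is attained when $\beta\ge d/2$. It also shows which moments remain useful when they are themselves rough, and how nonlinearity further restricts the weights.
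- Corollary 3 specialises this to generalised partially linear models. For the logistic link with only $\mathbb E[X\mid Z]$ smooth enough, the optimal variance passes from $V_{\rm eff}$ to $V_{\rm rose}$ at $\beta=d/2$, and to infinity at $\beta=d/4$.

Section 2 contains the lower bound and Section 3 the exact results. Section 4 lists what remains open. Proofs are in the appendices.

### 1.3 Related literature

Lower bounds from mixtures of small bumps go back to Birgé and Massart (1995). Robins et al. (2009) correlate the bumps in two nuisance functions to obtain minimax rates, and the condition $\beta+\gamma\ge d/2$ for $\sqrt n$-estimation, where $\gamma$ is the smoothness of the second function, is familiar from their work. Related rates for black-box nuisance estimates are due to Balakrishnan et al. (2023), Jin et al. (2025), Gu et al. (2026), Gu (2026) and Hu and Simchi-Levi (2026). These lower bounds concern rates. We use the same kind of mixture, but vary only the correlation between the bumps and prove local asymptotic normality, which yields the constant.

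On the estimation side, Liu et al. (2017) and McClean et al. (2024) attain classical bounds for doubly robust functionals under minimal Hölder conditions. That a small class for $f$ removes the need to estimate the other nuisance function accurately is known from Donald and Newey (1994), Hirshberg and Wager (2021) and Gu et al. (2026). For the linear model with $\beta>d/2$, our Theorem 2(i) is close to those results.

Our estimators combine three existing devices:

- the projection of Donald and Newey (1994);
- undersmoothing on independent subsamples (Newey and Robins, 2018);
- Taylor expansions evaluated at independent copies (Koltchinskii and Li, 2023; Bonhomme et al., 2026).

Our constraints on the weights are a form of higher-order orthogonality (Mackey et al., 2018).

### 1.4 Notation

We write $[J]=\{1,\dots,J\}$ and use $\Rightarrow$ for weak convergence. Constants $c,C>0$ do not depend on $n$ and may change between lines. The Hölder norm of order $\beta$ is $\|\cdot\|_\beta$; it involves derivatives up to order $\lceil\beta\rceil-1$. For dyadic $h$, $\mathcal C_h$ is the partition of $[0,1]^d$ into cubes of side $h$.

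The loss $\ell\ge0$ is bounded, continuous, symmetric and non-decreasing on $[0,\infty)$. We put $\bar\ell(V)=\int\ell\,dN(0,V)$ and $\bar\ell(\infty)=\sup\ell$.

## 2 Robust efficiency bounds

### 2.1 Partially parametric models

We observe $n$ independent copies of $S=(Y,X,Z)\in\mathbb R\times[0,1]\times[0,1]^d$ with
$$\mathbb E_P[Y\mid X,Z]=\mu(X,Z;\theta_P,f_P(Z)),\tag{1}$$
where $\mu$ is known. Given $M=(M_1,\dots,M_J)^\top$, let $m_P(z)=\mathbb E_P[M(X)\mid Z=z]$ and $\eta_P=(f_P,m_P)$. Fix a compact interval $\Theta$ and a constant $L$.

**Assumption 1.**

- **(A1)** The map $(\theta,u)\mapsto\mu(x,z;\theta,u)$ is infinitely differentiable. On compact sets, uniformly in $(x,z)$, $\mu$ and each of its derivatives are bounded, and $\partial_u\mu$ is bounded below by a positive constant.
- **(A2)** For $\theta,\theta'\in\Theta$ and $f,f'$ bounded by $L$,
$$\iint\{\mu(x,z;\theta,f(z))-\mu(x,z;\theta',f'(z))\}^2\,dx\,dz\ge c(\theta-\theta')^2 .$$
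- **(A3)** The $M_j$ are bounded, and $1,M_1,\dots,M_J$ are linearly independent in $L_2[0,1]$.

This is assumed throughout. Conditions (A1) and (A2) hold for the generalised partially linear model $\mu=G(x\theta+u)$ whenever $G$ is smooth and $G'>0$.

Let $\mathcal P_0$ consist of the laws satisfying (1) with $\theta_P\in\operatorname{int}\Theta$, for which $(X,Z)$ has a density $p$ and the four functions
$$f_P,\qquad\log p,\qquad\log\operatorname{Var}_P(Y\mid X,Z),\qquad\mathbb E_P[e^{|Y|/L}\mid X,Z]$$
have supremum norm strictly less than $L$.

Fix $P^*\in\mathcal P_0$, and mark its parameters and expectations with a star. Put
$$\varepsilon(S;\theta,u)=\frac{Y-\mu(X,Z;\theta,u)}{\partial_u\mu(X,Z;\theta,u)}.$$
Let $\varepsilon^*$, $a_k$ and $b$ denote $\varepsilon$, $\partial_u^k\mu$ and $\partial_\theta\mu$ evaluated at $(\theta^*,f^*(Z))$. Write
$$U=b/a_1,\qquad v=\operatorname{Var}^*(Y\mid X,Z),\qquad \xi=M(X)-m^*(Z).$$
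For square-integrable $\phi(X,Z)$, define the sandwich variance
$$V(\phi)=\frac{\mathbb E^*[\phi^2\varepsilon^{*2}]}{(\mathbb E^*[\phi U])^2},$$
taken to be infinite if the denominator vanishes. Then
$$V_{\rm eff}=\inf\{V(\phi):\mathbb E^*[\phi\mid Z]=0\},\qquad V_{\rm rose}=\inf_wV\big(w(Z)^\top\xi\big).$$
By the Cauchy–Schwarz inequality, with $W=a_1^2/v$, the minimisers are
$$\phi_{\rm eff}=W\Big(U-\frac{\mathbb E^*[WU\mid Z]}{\mathbb E^*[W\mid Z]}\Big),\qquad w_{\rm rose}=\mathbb E^*[\xi\xi^\top\varepsilon^{*2}\mid Z]^{-1}\mathbb E^*[\xi U\mid Z].\tag{2}$$

For classes $\mathcal P_n\subseteq\mathcal P_0$, let $\mathcal P_n(\alpha)=\{P\in\mathcal P_n:\mathrm{TV}(P,P^*)\le\alpha\}$ and
$$\underline{\mathcal R}=\lim_{\alpha\downarrow0}\liminf_{n\to\infty}\ \inf_{\hat\theta}\sup_{P\in\mathcal P_n(\alpha)}\mathbb E_P\,\ell\big(\sqrt n(\hat\theta-\theta_P)\big).$$
Define $\overline{\mathcal R}$ in the same way with $\limsup$. A *local sequence* has $P_n\in\mathcal P_n$ for large $n$ and $\mathrm{TV}(P_n,P^*)\to0$. This is the notion of locality used by Young and Shah.

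### 2.2 A lower bound for all estimators

A *bump* is a non-zero smooth function $B$, compactly supported in $(0,1)^d$, with $0\le B\le1$. Let $B_R$ be its copy rescaled to the cube $R$, and put
$$\mathcal O(h,\delta,B)=\Big\{\delta\sum_{R\in\mathcal C_h}\lambda_RB_R:\ |\lambda_R|\le1\Big\}.$$

**Definition 1.** Function classes $\mathcal F_n$ are *rough at* $f^*$ if there are dyadic $h_n$ and $\delta_n>0$ with $nh_n^d\to0$ and $\sqrt n\,\delta_n\to\infty$ such that, for every bump $B$, we have $f^*+\mathcal O(h_n,\delta_n,B)\subseteq\mathcal F_n$ for large $n$.

There are two main examples.

- The ball $\{\|f\|_\beta<L\}$ is rough at each of its points when $\beta<d/2$. Take $\delta_n=h_n^\beta/\log n$ and $h_n^{-d}$ slightly larger than $n$. If $\beta<d/4$, one can arrange that $n^2h_n^d\to0$.
- The black-box class $\{\|f-f^*\|_\infty\le r_n\}$ is rough whenever $\sqrt n\,r_n\to\infty$. Here $h_n$ can be arbitrarily small.

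**Theorem 1 (Robust efficiency bound).** *Let $\mathcal F_n$ be rough at $f^*$, and let*
$$\mathcal P_n=\{P\in\mathcal P_0:\ f_P\in\mathcal F_n,\ m_P=m^*,\ P_Z=P^*_Z\}.$$

*(i) We have $\underline{\mathcal R}\ge\bar\ell(V_{\rm rose})$.*

*(ii) If $\sqrt n(\hat\theta_n-\theta_{P_n})\Rightarrow\Lambda$ along every local sequence, then $V_{\rm rose}<\infty$ and $\Lambda=N(0,V_{\rm rose})*\Lambda'$ for some law $\Lambda'$.*

*(iii) Let $\psi=\phi(X,Z)\varepsilon^*$ with $\phi$ square-integrable. Suppose that along every local sequence*
$$\sqrt n(\hat\theta_n-\theta_{P_n})=n^{-1/2}\sum_{i=1}^n\{\psi(S_i)-\mathbb E_{P_n}\psi\}+o_{P_n}(1).\tag{3}$$
*Then $\phi=w(Z)^\top\xi$ almost surely, for some $w$.*

*(iv) Suppose that $n^2h_n^d\to0$ and that (3) holds merely for $P_n=P^*$. If $\phi$ is not of the form in (iii), then for all $\alpha,A>0$,*
$$\sup_{P\in\mathcal P_n(\alpha)}\mathbb P_P\big(\sqrt n|\hat\theta_n-\theta_P|>A\big)\to1.$$

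Since $m_P$ is held fixed, the theorem applies whatever classes are assumed for the conditional moments. The laws in the proof satisfy $\|dP/dP^*-1\|_\infty\to0$, and they inherit from $P^*$ the equicontinuity in $z$ required by Young and Shah. Under the assumptions of their Theorems 3 and 5, their estimator has asymptotic variance $V_{\rm rose}$. It is then optimal among all estimators over any such rough class.

The mechanism is as follows. At scales too fine for two observations to share a cube, oscillations in $f$ can be correlated with oscillations in the law of $X$ given $Z$. The data then behave as if the regression function had been shifted by $n^{-1/2}a_1g(X,Z)$, where $g$ is any function conditionally orthogonal to $\xi$. Only the weighted influence functions are insensitive to all these shifts.

## 3 Minimax estimation

### 3.1 The exact bound over Hölder classes

For $\beta,\gamma_1,\dots,\gamma_J>0$, take
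$$\mathcal P_n=\mathcal P=\{P\in\mathcal P_0:\ \|f_P\|_\beta<L,\ \|m_{P,j}\|_{\gamma_j}<L\text{ for }j\in[J]\}.$$
When $\beta<d/2$, let $q$ be the largest integer with $q\beta<d/2$, and put $\mathcal J_k=\{j:k\beta+\gamma_j\ge d/2\}$. For $m\in\mathbb R^J$, define
$$\mathcal W(z;\theta,u,m)=\Big\{w\in\mathbb R^J:\ w^\top(M-m)\frac{\partial_u^k\mu}{\partial_u\mu}\in\operatorname{span}\{M_j-m_j:j\in\mathcal J_k\}\ \text{ for all }k\in[q]\Big\}.\tag{4}$$
Here the derivatives are evaluated at $(\cdot,z;\theta,u)$ and the spans are in $L_2[0,1]$. With $\mathcal W_z=\mathcal W(z;\theta^*,\eta^*(z))$, let
$$V_*=\inf\big\{V(w(Z)^\top\xi):\ w(z)\in\mathcal W_z\text{ for almost every }z\big\}.\tag{5}$$
We call $P^*$ *non-degenerate* if, for almost every $z$, the dimension of $\mathcal W(z;\cdot)$ is constant near $(\theta^*,\eta^*(z))$.

The constraint for $k=1$ says that $w_j=0$ unless $j\in\mathcal J_1$. It is the only constraint if $\beta\ge d/4$, or if $\partial_u^2\mu/\partial_u\mu$ does not depend on $x$, as for the identity and logarithmic links. In these cases every $P^*$ is non-degenerate, and $V_*$ is the ROSE variance for the moments indexed by $\mathcal J_1$.

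**Theorem 2 (Exact local minimax risk).** *Let $P^*\in\mathcal P$.*

*(i) If $\beta\ge d/2$, then $\underline{\mathcal R}=\overline{\mathcal R}=\bar\ell(V_{\rm eff})$.*

*(ii) If $\beta<d/2$, then $\underline{\mathcal R}\ge\bar\ell(V_*)$. Moreover $\underline{\mathcal R}=\overline{\mathcal R}=\bar\ell(V_*)$ in each of the following cases:*

- *(a) $\partial_u^2\mu/\partial_u\mu$ does not depend on $x$, and no $\beta+\gamma_j$ equals $d/2$;*
- *(b) $P^*$ is non-degenerate, and none of the numbers $k\beta$ and $k\beta+\gamma_j$, for $k\ge1$, equals $d/2$.*

*(iii) Suppose that $\beta>d/2$, or that (a) holds, or that (b) holds with $\beta>d/4$. Then a single estimator, not depending on $P^*$, satisfies $\sqrt n(\hat\theta_n-\theta_{P_n})\Rightarrow N(0,V)$ along every local sequence at every $P^*$ with $V<\infty$. Here $V$ is $V_{\rm eff}$ or $V_*$ as appropriate.*

In (i), no smoothness of the law of $X$ given $Z$ is used. So a nuisance function that cannot be estimated at any rate need not cost any efficiency.

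### 3.2 Generalised partially linear models

**Corollary 3.** *Let $\mu=G(x\theta+u)$ with $G$ real analytic and $G'>0$. Let $J=1$, $M_1(x)=x$ and $\gamma=\gamma_1$. At every $P^*\in\mathcal P$ we have $\underline{\mathcal R}=\overline{\mathcal R}=\bar\ell(V)$, with $V$ as follows.*

| Smoothness | $G''/G'$ constant | $G''/G'$ not constant |
|---|---|---|
| $\beta\ge d/2$ | $V_{\rm eff}$ | $V_{\rm eff}$ |
| $d/4<\beta<d/2$ and $\beta+\gamma>d/2$ | $V_{\rm rose}$ | $V_{\rm rose}$ |
| $\beta<d/4$ and $\beta+\gamma>d/2$ | $V_{\rm rose}$ | $\infty$ |
| $\beta+\gamma<d/2$ | $\infty$ | $\infty$ |

An infinite entry means that no estimator is locally uniformly $\sqrt n$-consistent. In the second row, the minimax rate for estimating $f$ is slower than $n^{-1/4}$. For general links, the usual rate conditions for debiased machine learning therefore do not apply there. Our estimator instead removes the nonlinear bias using independent copies of undersmoothed fits.

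## 4 Discussion

The ROSE variance is a bound for all estimators when the regression nuisance function is rough. For Hölder classes, the classical bound is attainable at every $P^*$ once $\beta\ge d/2$.

Two kinds of exceptional case remain when $\beta<d/2$: the critical equalities excluded in Theorem 2(ii), and degenerate $P^*$. There we prove only the lower bound in general. At the critical equalities we expect the constant to depend on $L$. Our estimators use the smoothness indices, and are designed to establish attainability rather than for practical use.

## Appendix A: Lower bounds

Call $(\mathbb Q_{n,t})_{t\in\mathbb R}$ *LAN with information $I$* if, under $\mathbb Q_{n,0}$,
$$\log(d\mathbb Q_{n,t}/d\mathbb Q_{n,0})=t\Delta_n-t^2I/2+o_P(1),\qquad\Delta_n\Rightarrow N(0,I).$$
For $I>0$ and any statistics $T_n$, the Hájek–Le Cam theorems give the following (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5).

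- We have $\sup_{F\text{ finite}}\liminf_n\max_{t\in F}\mathbb E_{\mathbb Q_{n,t}}\ell(T_n-t)\ge\bar\ell(1/I)$.
- If $T_n-t\Rightarrow\Lambda$ under $\mathbb Q_{n,t}$ for every $t$, then $N(0,1/I)$ is a convolution factor of $\Lambda$.

### A.1 Least favourable mixtures

**Proposition 4.** *Take any $q\ge1$ and $\mathcal J_1,\dots,\mathcal J_q\subseteq[J]$, and define $V_*$ by (4) and (5). Let $nh_n^d\to0$. Let $\delta_n>0$ and $\delta_{n,j}\ge0$ tend to zero, with*
$$\sqrt n\,\delta_n^q\to\infty,\qquad\sqrt n\,\delta_n^k\delta_{n,j}\to\infty\quad(k\in[q],\ j\notin\mathcal J_k).\tag{6}$$
*For every $V'\in(0,V_*)$ there is a bump $B$ and, for each $t$ and large $n$, a prior $\pi_{n,t}$ on $\mathcal P_0$ with the following properties.*

*(a) Every $P$ in its support has $\theta_P=\theta^*+t/\sqrt n$, $P_Z=P_Z^*$ and*
$$f_P-f^*\in\mathcal O(h_n,\delta_n,B),\qquad m_{P,j}-m_j^*\in\mathcal O(h_n,\delta_{n,j},B).$$
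*Also $\|dP/dP^*-1\|_\infty\to0$ uniformly over the support.*

*(b) The mixtures $\mathbb Q_{n,t}=\int P^{\otimes n}d\pi_{n,t}(P)$ are LAN with information $I\in(0,1/V')$.*

*Proof.* Write $h=h_n$ and $\delta=\delta_n$.

**Step 1: Directions.** Let
$$\mathcal G_k=\{g\in L_2(P^*_{XZ}):\mathbb E^*[g\xi_j\mid Z]=0\text{ for }j\in\mathcal J_k\}.$$
By (A3) and the density bounds, $\mathbb E^*[\xi\xi^\top\mid Z]$ is uniformly positive definite. Hence $\mathcal G_k^\perp$ consists of the functions $\sum_{j\in\mathcal J_k}w_j(Z)\xi_j$ with $w$ square-integrable.

Projection in $L_2(v^{-1}dP^*)$ gives
$$\inf_{g_k\in\mathcal G_k}\mathbb E^*\frac{(b+\sum_ka_kg_k)^2}{v}
=\sup\Big\{\frac{(\mathbb E^*\chi b)^2}{\mathbb E^*\chi^2v}:\ \chi a_k\in\mathcal G_k^\perp\text{ for all }k\Big\}=\frac1{V_*}.\tag{7}$$
The last equality follows by putting $\chi a_1=w^\top\xi$.

A *direction of order $k$* is a function of one of the following kinds. In each, $A$ is a dyadic cube and $\kappa$ is bounded with $\int\kappa\,dx=0$.

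- *Constant:* $g=1_A(z)$.
- *Type $0$:* $g=1_A(z)\kappa(x)/p^*(x\mid z)$, with $\int\kappa M_l\,dx=0$ for all $l$.
- *Type $j$, for $j\notin\mathcal J_k$:* the same form, with $\int\kappa M_l\,dx=1\{l=j\}$.

These span a dense subspace of $\mathcal G_k$. To see this, take $g\in\mathcal G_k$. The constant directions approximate $\mathbb E^*[g\mid Z]$. The function $(g-\mathbb E^*[g\mid Z])p^*(x\mid z)$ is an $L_2$ function of $z$ with values in the fixed space $\{1,M_j:j\in\mathcal J_k\}^\perp\subset L_2[0,1]$. By (A3), the functions $\kappa$ above span a dense subspace of that space.

Fix finitely many directions $g_1,\dots,g_D$, with orders $k_i$, cubes $A_i$ and coefficients $c_i$.

**Step 2: The priors.** Let $e=Y-\mathbb E^*[Y\mid X,Z]$, let $e_T$ be $e$ clipped to $[-T,T]$, and put
$$s=\frac{e_T-\mathbb E^*[e_T\mid X,Z]}{\mathbb E^*[e_Te\mid X,Z]}.$$
For large $T$ this is bounded, with $\mathbb E^*[s\mid X,Z]=0$ and $\mathbb E^*[sY\mid X,Z]=1$. By the exponential moment bound, $\mathbb E^*[s^2\mid X,Z]\to1/v$ uniformly as $T\to\infty$. Fix such a $T$ and a bump $B$.

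Set $\nu_i=1$ for a constant direction, $\nu_i=(\sqrt n\delta^{k_i})^{-1/2}$ for type $0$, and $\nu_i=\delta_{n,j}/D$ for type $j$. By (6),
$$\rho_i:=(\sqrt n\,\delta^{k_i}\nu_i)^{-1}\to0 .$$

Each cube $R\in\mathcal C_h$ carries latent variables $\lambda_R$ and $\sigma_{R,1},\dots,\sigma_{R,D}$. Under the *base law* they are independent, $\lambda_R$ is uniform on $[-1,1]$, and $\sigma_{R,i}$ is a uniform sign. For a constant direction we instead set $\sigma_{R,i}=1$.

Given the latent variables, define $P$ as follows. Keep $P_Z^*$. For $z\in R$, multiply $p^*(x\mid z)$ by
$$1+\sum_{i\text{ non-constant}}\nu_i\sigma_{R,i}B_R(z)g_i(x,z),$$
and multiply the conditional law of $Y$ by
$$1+\big\{\mu\big(x,z;\theta^*+t/\sqrt n,\ f^*(z)+\delta\lambda_RB_R(z)\big)-\mu(x,z;\theta^*,f^*(z))\big\}\,s .$$
Both factors have conditional mean one and tend to one uniformly. For large $n$ each $A_i$ is a union of cubes of $\mathcal C_h$. The properties of $s$ and the $\kappa_i$ then give (a). Also $P\in\mathcal P_0$, because that class is defined by strict inequalities.

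Choose polynomials $H_k$ with $\mathbb E[H_k(\lambda)\lambda^l]=k!\,1\{l=k\}$ for $0\le l\le q$, where $\lambda$ is uniform on $[-1,1]$. Under $\pi_{n,t}$ the cubes are independent, and the latent variables in $R$ have density
$$1+t\sum_ic_i\rho_i1\{R\subseteq A_i\}\sigma_{R,i}H_{k_i}(\lambda_R)$$
with respect to the base law. This is a probability density for large $n$.

**Step 3: The likelihood of a cube.** We have $d\mathbb Q_{n,t}/dP^{*\otimes n}=\prod_R\mathcal L_{R,t}$. Suppose that $R$ contains $n_R$ observations. Let $\mathsf X(\sigma)$ and $\mathsf Y_t(\lambda)$ be the products, over those observations, of the two factors in Step 2. With $\mathsf E$ denoting expectation under the base law,
$$\mathcal L_{R,t}=\mathsf E\mathsf X\;\mathsf E\mathsf Y_t+t\sum_ic_i\rho_i1\{R\subseteq A_i\}\,\mathsf E[\sigma_i\mathsf X]\,\mathsf E[H_{k_i}\mathsf Y_t].$$

Clearly $|\mathsf Y_t-\mathsf Y_0|\le C^{n_R}n^{-1/2}$ and $\mathcal L_{R,0}\ge2^{-n_R}$. We also have $|\mathsf E[\sigma_i\mathsf X]|\le C^{n_R}\nu_i$; for a non-constant direction, this follows by flipping $\sigma_i$.

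Next, $\mathsf Y_t=F(\delta\lambda)$ for a function $F$ whose first $q+1$ derivatives are bounded by $C^{n_R}$. Taylor's theorem gives
$$\mathsf E[H_k\mathsf Y_t]=\delta^kF^{(k)}(0)+O(C^{n_R}\delta^{q+1}).$$
Since $\rho_i\nu_i\delta^{k_i}=n^{-1/2}$, the variable $\omega_{R,t}=\mathcal L_{R,t}/\mathcal L_{R,0}-1$ satisfies
$$|\omega_{R,t}|\le C^{n_R}n^{-1/2}.\tag{8}$$

Suppose now that $R$ contains a single observation $S$, and write $\mathcal L_t(S)=\mathcal L_{R,t}$. Then $\mathsf E\mathsf X=1$ and $F^{(k)}(0)=B_R^ka_ks+o(1)$. Also $\mathsf E[\sigma_i\mathsf X]=\nu_iB_Rg_i$ for a non-constant direction. Hence, uniformly in $S$,
$$\mathcal L_0=1+O(\delta^2),\qquad\mathcal L_t-\mathcal L_0=tn^{-1/2}\dot\ell_n+o(n^{-1/2}),\tag{9}$$
where
$$\dot\ell_n=s\Big(b+\sum_ic_iB_h^{\,l_i}a_{k_i}g_i\Big),\qquad B_h=\sum_RB_R .$$
Here $l_i=k_i$ for a constant direction and $l_i=k_i+1$ otherwise.

The function $B_h^{\,l}$ is periodic with period $h\to0$, so it converges weakly to the constant $\int B^l$. Therefore $I=\lim\mathbb E^*\dot\ell_n^2$ exists.

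**Step 4: Local asymptotic normality.** Work under $\mathbb Q_{n,0}$. Given $Z_1,\dots,Z_n$, the $\omega_{R,t}$ are independent and centred. The density of $Z$ is bounded, so
$$\mathbb E\sum_RC^{2n_R}1\{n_R\ge2\}\le h^{-d}\sum_{r\ge2}\frac{(C'nh^d)^r}{r!}=O(n^2h^d)=o(n).$$
By (8), the cubes with $n_R\ge2$ contribute $o_P(1)$ to both $\sum\omega_{R,t}$ and $\sum\omega_{R,t}^2$. They contain $o_P(n)$ observations.

Now sum over cubes with $n_R=1$. Given the latent variables, the observations are independent, with a density $1+o(1)$ relative to $P^*$. So (9) and the law of large numbers give $\sum\omega_{R,t}^2\to t^2I$ in probability.

Each summand is $O(n^{-1/2})$, so the sum of conditional variances has the same limit. Lindeberg's theorem gives $\Delta_n:=\sum\omega_{R,1}\Rightarrow N(0,I)$. By (9), $\sum(\omega_{R,t}-t\omega_{R,1})$ has conditional variance $o(1)$. Expanding $\sum_R\log(1+\omega_{R,t})$ proves LAN.

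**Step 5: The information.** Choose the directions and coefficients to approach the infimum in (7). Then take $T$ large, and take $B=1$ outside a set of small volume. This gives $I<1/V'$. If $I=0$, add the constant direction $g=1$ of order one with a small coefficient. ∎

### A.2 Proof of Theorem 1

Replace $\delta_n$ by $\min(\delta_n,n^{-1/3})$. Apply Proposition 4 with $q=1$, $\mathcal J_1=[J]$ and $\delta_{n,j}=0$, so that $V_*=V_{\rm rose}$. For each fixed $t$ and $\alpha$, the prior is eventually supported on $\mathcal P_n(\alpha)$.

(i) The maximum risk is at least the average risk under each prior. Apply the minimax theorem to $T_n=\sqrt n(\hat\theta_n-\theta^*)$, and let $V'\uparrow V_{\rm rose}$.

(ii) Every selection of laws from the supports is a local sequence. The convergence to $\Lambda$ is therefore uniform over the supports, and $T_n-t\Rightarrow\Lambda$ under $\mathbb Q_{n,t}$.

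Let $\hat\Lambda$ be the characteristic function of $\Lambda$. By the convolution theorem, $\hat\Lambda(y)e^{V'y^2/2}$ is a characteristic function for every $V'<V_{\rm rose}$. This forces $V_{\rm rose}<\infty$. Lévy's continuity theorem then gives the claim.

(iii) Suppose that $\phi\notin\mathcal G_1^\perp$. Then $\mathbb E^*[\phi g_1]\ne0$ for some direction $g_1$. Use Steps 2–4 with this direction alone. Since $\mathbb E^*[\varepsilon^*s\mid X,Z]=1/a_1$,
$$\Gamma:=\lim_n\mathbb E^*[\psi\dot\ell_n]=\mathbb E^*[\phi U]+c_1\,\mathbb E^*[\phi g_1]\int B^{l_1}.$$
Choose $c_1$ so that $\Gamma\ne1$.

Under $\pi_{n,t}$, the quantity $\mathbb E_P\psi$ is a sum of independent contributions from the cubes. Its mean is $\mathbb E^*[\psi\mathcal L_t]$. Its variance is at most
$$C\sum_R\big(\mathbb E^*[|\psi|1_R(Z)]\big)^2\le Ch^d\,\mathbb E^*\psi^2=o(1/n).$$
So (3) and (9) imply that, under $\mathbb Q_{n,t}$,
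$$T_n-n^{-1/2}\sum_i\psi(S_i)\to t(1-\Gamma)\quad\text{in probability}.$$
The limits for $t=0$ and $t=1$ differ. This contradicts the contiguity implied by LAN.

(iv) Use the same construction. With probability tending to one, no two observations share a cube. Hence $\mathbb Q_{n,t}$ is within $o(1)$ in total variation of the $n$-fold product of $\mathcal L_t\,dP^*$.

By (9), $\mathcal L_t=1+tn^{-1/2}\dot\ell_n+o(n^{-1/2})$. Le Cam's third lemma gives
$$T_n-t\Rightarrow N\big(t(\Gamma-1),\mathbb E^*\psi^2\big)\quad\text{under }\mathbb Q_{n,t}.$$
Letting $t\to\infty$ proves the claim. ∎

### A.3 The lower bounds in Theorem 2

For $\beta<d/2$, take $h_n^{-d}\asymp n^{1+\epsilon}$, $\delta_n=h_n^\beta/\log n$ and $\delta_{n,j}=h_n^{\gamma_j}/\log n$. Then (6) holds for small $\epsilon>0$. The perturbations of $f^*$ and $m_j^*$ have Hölder norms $O(1/\log n)$, so the priors are eventually supported on $\mathcal P$. Conclude as in Theorem 1(i).

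For $\beta\ge d/2$, keep $P^*_{XZ}$ and take the parameters $(\theta^*+t,f^*+tr)$ with $r$ smooth. Tilt the conditional law of $Y$ by $s$ as in Step 2. This is a smooth parametric submodel of $\mathcal P$ with score $s(b+a_1r)$. Its information can be made arbitrarily close to
$$\inf_r\mathbb E^*[(b+a_1r)^2/v]=1/V_{\rm eff}.$$
The minimax theorem applies again. ∎

## Appendix B: Upper bounds

We may assume that the claimed variance is finite.

A diagonal argument gives $\alpha_n\downarrow0$ such that $\overline{\mathcal R}$ is at most the upper limit of the minimax risks over $\mathcal P_n(\alpha_n)$. It therefore suffices to find estimators that are asymptotically normal along every sequence $P=P_n\in\mathcal P_n(\alpha_n)$, with variance arbitrarily close to the claimed one. The sequence $\alpha_n$ enters the construction only when $\beta=d/2$.

Write $\theta=\theta_P$ and $\eta=(f,m)=\eta_P$. Total variation convergence and the bounds defining $\mathcal P_0$ imply that $\mathbb E_P[Y\mid X,Z]$ and $m$ converge in $L_2$ to their values under $P^*$. By (A2), (A1) and Hölder continuity, $\theta\to\theta^*$ and $\|\eta-\eta^*\|_\infty\to0$.

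We use a bounded number of disjoint subsamples of size $n_0=\lceil n/\log n\rceil$, and then one final subsample of size $n(1-o(1))$.

### B.1 Pilot estimators

**Lemma 5.** *There are $c>0$ and estimators $(t,\hat\eta)$, based on $n_0$ observations, such that $|t-\theta|+\|\hat\eta-\eta\|_\infty\le n^{-c}$ with probability tending to one.*

*Proof.* The set $\Theta\times\{\|f\|_\beta\le L\}$ has a supremum-norm net of mesh $n^{-\beta/(2d)}$ and log-cardinality $O(\sqrt n)$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). Minimise squared error over this net.

The excess losses are uniformly sub-exponential. By Bernstein's inequality and a union bound, their empirical means are all within $n^{-1/5}$ of their expectations, with probability tending to one. The fitted regression function therefore has polynomially small $L_2$ error.

By (A2) and (A1), so do $t$ and $\hat f$. Hölder continuity turns this into a polynomial bound in supremum norm. The same argument applies to each $m_j$. ∎

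For a small $\epsilon>0$, put
$$\tau=n^{-\epsilon},\qquad N=\lceil\tau^{-2}\rceil,\qquad h^{-d}\asymp n^{1-3\epsilon}\quad(h\text{ dyadic}).$$
We take $\epsilon<c$, and small enough that $h^\beta,h^{\gamma_j},n_0^{-1/2}=o(\tau)$. Note that $\tau^4h^d=o(1/n)$. We condition throughout on the current pilots, assuming that $|t-\theta|+\|\hat\eta-\eta\|_\infty\le\tau$.

The next construction uses $O(N)$ observations from each cube of $\mathcal C_h$. A subsample of size $n_0$ supplies these with probability tending to one, since $n_0h^d\gg N\gg\log n$. We may therefore treat them as independent samples from the laws $P(\cdot\mid Z\in R)$. Expectation over these auxiliary samples is written $\tilde{\mathbb E}$.

### B.2 Removing nonlinear bias

Call a random function $\tilde\eta$ *accurate* if its restrictions to different cubes are independent and
$$\sup_z\tilde{\mathbb E}\|\tilde\eta(z)-\eta(z)\|^2\le C\tau^2 .$$
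Put $\bar\eta=\tilde{\mathbb E}\tilde\eta$. Fix $r$ with $\tau^{r+1}\le1/n$, and take independent copies $\tilde\eta_1,\dots,\tilde\eta_r$.

Let $F(S;t,\eta')$ be smooth in $(t,\eta')\in\mathbb R^{J+2}$, with each derivative bounded by $C(1+|Y|)$ on compact sets. Define
$$F^\dagger(S)=\sum_{k=0}^r\frac1{k!}\,\partial_{\eta'}^kF(S;t,\hat\eta(Z))\big[(\tilde\eta_1-\hat\eta)(Z),\dots,(\tilde\eta_k-\hat\eta)(Z)\big].$$
This has three properties.

- **(T1)** $\tilde{\mathbb E}F^\dagger(S)=F(S;t,\bar\eta(Z))+O\{(1+|Y|)/n\}$.
- **(T2)** $\tilde{\mathbb E}\{F^\dagger(S)-F(S;\theta,\eta(Z))\}^2\le C\tau^2(1+|Y|)^2$.
- **(T3)** Let $\mathbb E_0$ be conditional expectation over $S$ given $Z$, or given $(X,Z)$. If $\mathbb E_0\partial_{\eta'}F(S;\theta,\eta(Z))=0$, then the variance of $\mathbb E_0F^\dagger$ over the auxiliary samples is at most $C\tau^4$ at every point.

Indeed, by independence, $\tilde{\mathbb E}F^\dagger$ is the Taylor polynomial of $F$ evaluated at $\bar\eta$, which gives (T1). The $k$th term has second moment $O\{\tau^{2k}(1+|Y|)^2\}$, which gives (T2). In (T3), the linear term also has a coefficient of order $\tau$.

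We first apply this to $F_0(S;t,u)=u+\varepsilon(S;t,u)$. Let $U_P=\partial_\theta\mu/\partial_u\mu$ at $(\theta,f(Z))$. Taylor's theorem gives
$$\mathbb E_P[F_0(S;t,u)\mid X,Z]=f(Z)+U_P(\theta-t)+O\{(u-f(Z))^2+(t-\theta)^2\}.\tag{10}$$
In particular, (T3) applies to $F_0$.

**Lemma 6.** *There is an accurate estimator with*
$$\|\bar f-f\|_\infty\le C(h^\beta+|t-\theta|+1/n),\qquad\|\bar m_j-m_j\|_\infty\le C(h^{\gamma_j}+1/n).$$

*Proof.* In each cube, use $N$ fresh observations for a polynomial least squares fit in $Z$, of degree $\lceil\max(\beta,\gamma_1,\dots,\gamma_J)\rceil$.

By the density bounds and Hoeffding's inequality, the rescaled Gram matrix has smallest eigenvalue at least some fixed $c>0$, except with probability $O(1/n)$. On the exceptional event, return the pilot. Otherwise, the fitted value at each point is a linear combination of the responses, with weights $O(1/N)$ that reproduce polynomials. Using the responses $M_j(X)$ gives the required $\tilde m_j$.

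For $f$, suppose that we have an accurate estimator with bias at most $\beta_0\le C\tau$. Form $F_0^\dagger$ from independent copies of it, and use the responses $F_0^\dagger(S_i)$. By (T2), these are within $O(\tau)$ of $f(Z_i)+\varepsilon(S_i;\theta,f(Z_i))$ in conditional root mean square. The new fit is therefore accurate. By (T1) and (10), its bias is at most
$$C(h^\beta+|t-\theta|+\beta_0^2+1/n).$$
Start from $\hat f$, for which $\beta_0=\tau$. A fixed number of repetitions gives the result. ∎

### B.3 The update when $\beta<d/2$

**The estimating function.** Write $\eta'=(u,m')$. For $w\in\mathbb R^J$, sum over $k\in[q]$ the squared $L_2[0,1]$ distances from the spans in (4). This defines a quadratic form with matrix $\mathsf N(z;t,\eta')$ and kernel $\mathcal W(z;t,\eta')$. By (A1) and (A3), $\mathsf N$ is smooth in $(t,\eta')$, with derivatives bounded on compact sets uniformly in $z$.

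Let $\mathcal Z_\varrho$ be the set of $z$ for which $\mathsf N(z;\cdot)$ has no eigenvalue in $(0,\varrho)$ on the ball of radius $\varrho$ about $(\theta^*,\eta^*(z))$. By non-degeneracy, $\mathcal Z_\varrho$ increases to a set of full measure as $\varrho\downarrow0$. We can thus choose a bounded $w$, supported on some $\mathcal Z_\varrho$, with $w(z)\in\mathcal W_z$ and $V(w^\top\xi)$ arbitrarily close to $V_*$.

Take a smooth $\varphi$ supported in $(-\varrho,\varrho)$ with $\varphi(0)=1$. The matrix $\Pi=\varphi(\mathsf N)$ is smooth in $(t,\eta')$, and on those balls it is the orthogonal projection onto $\mathcal W$. If $q=1$ or (a) holds, simply let $\Pi$ be the projection onto the coordinates in $\mathcal J_1$; no restriction on the support of $w$ is then needed. Define
$$\Psi(S;t,\eta')=\{\Pi(Z;t,\eta')w(Z)\}^\top\{M(X)-m'\}\,\varepsilon(S;t,u).$$

**Its bias.** For $\eta'$ near $\eta(z)$, we claim that
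$$\big|\mathbb E_P[\Psi(S;\theta,\eta')\mid Z=z]\big|\le C\sum_{k=1}^q|u-f(z)|^k\max_{j\in\mathcal J_k}|m_j'-m_j(z)|+C|u-f(z)|^{q+1}.\tag{11}$$
To prove this, expand
$$\mathbb E_P[\varepsilon(S;\theta,u)\mid X,Z]=\sum_{k=1}^q\frac{\partial_u^k\mu}{\partial_u\mu}\frac{(f-u)^k}{k!}+O(|f-u|^{q+1}).$$
By (4), the product of $(\Pi w)^\top(M-m')$ and $\partial_u^k\mu/\partial_u\mu$ is a linear combination of the $M_j-m_j'$ with $j\in\mathcal J_k$. Its coefficients are bounded by (A3). Taking expectations given $Z$ proves (11).

In case (a), $\mathbb E_P[\varepsilon(S;\theta,u)\mid X,Z]$ does not depend on $X$. Only the term $k=1$ of (11) is then needed.

In either case the bound is $O(\|\eta'-\eta(z)\|^2)$, so (T3) applies to $\Psi$, given $Z$. The powers of $h$ obtained by inserting Lemma 6 into the bound all exceed $d/2$, by the hypotheses of Theorem 2(ii). So, for small $\epsilon$,
$$\mathbb E_P\Psi(S;\theta,\bar\eta(Z))=o(n^{-1/2})+O(\tau|t-\theta|).$$

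**The update.** Let
$$\phi_P=\{\Pi(Z;\theta,\eta(Z))w(Z)\}^\top\{M(X)-m(Z)\},\qquad D_P=\mathbb E_P[\phi_PU_P].$$
Then $\mathbb E_P\partial_t\Psi(S;\theta,\eta(Z))=-D_P$, and $D_P\to\mathbb E^*[w^\top\xi U]\ne0$.

By (T3) and independence across cubes, the mean of $\Psi^\dagger$ over $S$ has auxiliary variance $O(\tau^4h^d)=o(1/n)$. Combining this with (T1) and the preceding bound gives
$$\int\Psi^\dagger\,dP=-D_P(t-\theta)+O(\tau|t-\theta|)+o_P(n^{-1/2}).$$

Take a fresh sample of size $n'\ge n_0$. Let $\hat D$ be the sample mean of $-\partial_t\Psi(S;t,\hat\eta(Z))$, so that $\hat D=D_P+O_P(\tau)$. Put
$$t^+=t+\frac1{n'\hat D}\sum_i\Psi^\dagger(S_i).$$
By (T2) and Chebyshev's inequality, with $\varepsilon_i=\varepsilon(S_i;\theta,f(Z_i))$,
$$t^+-\theta=\frac1{n'D_P}\sum_i\phi_P(X_i,Z_i)\varepsilon_i+O_P(\tau|t-\theta|)+o_P(n'^{-1/2}).\tag{12}$$

### B.4 The update when $\beta\ge d/2$

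Let $\phi=\phi_{\rm eff}$, which is bounded, and put $\bar\phi(Z)=\mathbb E_P[\phi\mid Z]$. Since $\mathbb E^*[\phi\mid Z]=0$, we have $\|\bar\phi\|_2^2\le C\alpha_n$.

Put $N_1=\log n$ if $\beta>d/2$, and $N_1=\min(\log n,\alpha_n^{-1/2})$ if $\beta=d/2$. Take a dyadic $h_1$ with $h_1^{-d}\asymp n'/N_1$.

On a fresh sample of size $n'$, write vectors of evaluations in bold. Let $\mathbf H$ be the orthogonal projection onto the vectors given by piecewise polynomials in $Z$ on $\mathcal C_{h_1}$, of degree $\lceil\beta\rceil$. Let $\hat U$ be $\partial_\theta\mu/\partial_u\mu$ at $(t,\hat f)$. Define
$$\mathbf y=(\mathbf I-\mathbf H)\boldsymbol\phi,\qquad t^+=t+\frac{\mathbf y^\top\mathbf F_0^\dagger}{\mathbf y^\top\hat{\mathbf U}}.$$
Note that $\|\mathbf y\|^2\le Cn'$. We show that (12) holds with $\phi_P=\phi$ and $D_P=\mathbb E_P[\phi U_P]$.

**Linearisation.** By (T1)–(T3), (10) and Lemma 6,
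$$F_0^\dagger(S_i)=f(Z_i)+U_P(X_i,Z_i)(\theta-t)+\varepsilon_i+\zeta_{1i}+\zeta_{2i}+\zeta_{3i}.$$
The three remainders are as follows.

- The $\zeta_{1i}$ are independent and centred given the covariates and the auxiliary samples, and have second moments $O(\tau^2)$. So $\mathbf y^\top\boldsymbol\zeta_1/n'=O_P(\tau n'^{-1/2})$.
- The $\zeta_{2i}$ are the auxiliary fluctuations in (T3). Given the covariates, they are centred and independent across cubes of $\mathcal C_h$, with variances $O(\tau^4)$. The largest cube count is $O_P(n'h^d)$. By Cauchy–Schwarz within cubes, $\mathbf y^\top\boldsymbol\zeta_2/n'$ has conditional variance $O_P(\tau^4h^d)=o_P(1/n)$.
- We have $|\zeta_{3i}|\le C(h^{2\beta}+\tau|t-\theta|+1/n)$, and $h^{2\beta}=o(n^{-1/2})$.

**Bias from $f$.** We have $\|(\mathbf I-\mathbf H)\mathbf f\|^2\le Cn'h_1^{2\beta}$. The entries of $\boldsymbol\phi-\bar{\boldsymbol\phi}$ are independent, centred and bounded given the $Z_i$. Therefore
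$$\frac{\mathbf y^\top\mathbf f}{n'}=\frac{\boldsymbol\phi^\top(\mathbf I-\mathbf H)\mathbf f}{n'}=O_P\big\{h_1^\beta(n'^{-1/2}+\|\bar\phi\|_2)\big\}=o_P(n'^{-1/2}),$$
by the choice of $N_1$.

**Noise and denominator.** We have
$$\mathbb E\|\mathbf H\boldsymbol\phi\|^2\le Cn'\|\bar\phi\|_2^2+C\,\mathbb E\operatorname{tr}\mathbf H=o(n').$$
Hence
$$\mathbf y^\top\boldsymbol\varepsilon=\boldsymbol\phi^\top\boldsymbol\varepsilon+o_P(\sqrt{n'}),\qquad\mathbf y^\top\hat{\mathbf U}/n'=D_P+o_P(1).$$
Finally, $\|\hat U-U_P\|_\infty=O(\tau)$. Substituting these estimates into the definition of $t^+$ proves (12).

### B.5 Proof of Theorem 2

Apply the relevant update a fixed number of times with $n'=n_0$, using fresh auxiliary samples each time. By (12), each round multiplies the previous error by $O_P(\tau)$ and adds $O_P(n_0^{-1/2})$. After enough rounds, $t-\theta=O_P(n_0^{-1/2})$.

Apply the update once more with $n'=n(1-o(1))$. Since $\tau n_0^{-1/2}=o(n^{-1/2})$, the remainder in (12) is now $o_P(n^{-1/2})$. Lyapunov's theorem gives
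$$\sqrt n(t^+-\theta)\Rightarrow N(0,V(\phi)),$$
where $\phi$ is $w^\top\xi$ or $\phi_{\rm eff}$. Together with Appendix A.3, this proves (i) and (ii).

In the cases of (iii), the construction depends on $P^*$ only through $\phi_{\rm eff}$, or through $w_{\rm rose}$ for the moments in $\mathcal J_1$. The proofs above are unchanged if these are replaced by uniformly bounded estimates, computed on separate subsamples, that are consistent in $L_2$. In B.4 we then need only $\|\bar\phi\|_2\to0$, since $\beta>d/2$.

To obtain such estimates, plug the pilots into (2). Estimate each conditional expectation, including $1/W=\mathbb E^*[\varepsilon^{*2}\mid X,Z]$, by averaging over a dyadic partition with of order $\log n$ cells. Then truncate at the fixed bounds implied by the definition of $\mathcal P_0$, applying these to eigenvalues in the case of matrices.

These estimates are consistent along any local sequence, for three reasons. The conditional expectations under $P_n$ converge in $L_1$ to those under $P^*$. Cell averaging is uniformly bounded on $L_1$ and converges strongly to the identity. The sampling error in each cell tends to zero. This proves (iii). ∎

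### B.6 Proof of Corollary 3

All entries follow directly from Theorem 2, except the infinite entry in the third row. In that case $q\ge2$.

If $\theta^*\ne0$, analyticity implies that $x\mapsto(G''/G')(x\theta^*+f^*(z))$ is not constant. The constraint for $k=2$ in (4) then forces $\mathcal W_z=\{0\}$, so $V_*=\infty$.

If $\theta^*=0$, the submodel in Appendix A.3 shows that every neighbourhood of $P^*$ contains a neighbourhood of some law in $\mathcal P$ with $\theta\ne0$. The same conclusion follows. ∎
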